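\documentclass[aip,amsmath,amssymb,reprint]{revtex4-1}
\newtheorem{result}{Result}
\newcommand{\Prob}{{\rm Prob}}
\newcommand{\Je}{J_{\rm eff}}

\begin{document}

\title{Phase behavior of metastable water from rigorous bounds on the Franzese-Stanley model: The end point of the liquid-liquid transition.}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The anomalies of water are often attributed to a liquid-liquid critical point (LLCP). For the bulk Franzese-Stanley (FS) model, Coronas and Franzese extrapolated simulations to a 3D Ising LLCP at $174\pm14$~MPa, with only a crossover at lower pressures. We analyze the same model, with the same parameters, without simulation or mean-field approximation. We prove that its low-density liquid has long-range order in the bonding variables and that its high-density liquid has none. A phase transition therefore occurs on every liquid isobar below $P^*=180.06$~MPa, and no supercritical path joins the two liquids. Explicit upper and lower bounds show that the transition temperature vanishes linearly in $P^*-P$. The phase boundary thus ends exactly at $P^*$ and at the zero of the model's temperature scale. We derive the scaling form of the free energy at this point and obtain the exponents $\beta=0$ and $\gamma=1$, which are not those of the Ising class. When the number $q$ of bonding states is large, we also prove that the transition is first order, with a volume jump that persists up to the end point. For the calibrated value $q=6$, the order of the transition remains open.
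\end{abstract}

\maketitle

\section{Introduction}

Liquid water expands on cooling, and its response functions grow rapidly in the supercooled regime. The proposed explanations include a transition between a low-density liquid (LDL) and a high-density liquid (HDL) that ends in a liquid-liquid critical point (LLCP)~\cite{Poole}, a scenario without singularities~\cite{Sastry}, and an order-disorder transition without a critical point~\cite{Angell}. Recent experiments~\cite{You} and atomistic simulations~\cite{Debenedetti,Sciortino} favor the first.

Cell models relate these scenarios to the properties of the hydrogen bond (HB)~\cite{Stokely,Troncoso}. In the Franzese-Stanley (FS) model~\cite{FS}, each HB increases the volume, and the HBs of a molecule interact cooperatively. Its bulk version, also called the CVF model, has been calibrated against experiments~\cite{CVF}. Coronas and Franzese~\cite{CF} performed a finite-size analysis of this version with up to 4,096 molecules. They reported a 3D Ising LLCP at $186\pm4$~K and $174\pm14$~MPa, phase separation from there up to 200~MPa, and a Widom line at lower pressures. To our knowledge, this is the best determination available. Other studies of the liquid-liquid transition in FS models also rely on simulations or mean-field theory~\cite{Stokely,Vilanova}.

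Two phases can merge at a gas-liquid type of critical point only if they have the same symmetry. This requirement has mattered in other lattice models of water. Buzano {\it et al.}~\cite{Buzano} found, in a cluster approximation, that two supposed critical points are tricritical once sublattice order is allowed. Fiore {\it et al.}~\cite{Fiore} identified the liquid-liquid transition of the Bell-Lavis model numerically as an order-disorder transition.

Here we prove that the two liquids of the bulk FS model differ in symmetry. We then determine exactly where their boundary ends and which exponents hold there. The end point lies inside the pressure interval of Ref.~\onlinecite{CF}, but both the topology of the phase diagram and the exponents differ from those reported.

The main difficulty is that the network of allowed HBs fluctuates under a hard constraint. Some admissible networks split into one-dimensional tubes, which cannot order, and domain walls can cross the sample at no energy cost. We show that the entropy of the network suppresses such walls. We use reflection positivity~\cite{FILS,Biskup}, applied earlier to Potts models~\cite{KS}, annealed dilute magnets~\cite{CKS}, and dimers~\cite{Taggi}. The new step is a count of directed chains of cubes along a wall.

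\section{Analytic method}

\subsection{Separation of the HB network from the homogeneous volume}

We consider $N=L^3$ molecules on a periodic cubic lattice, with $L\geq4$ even. The model is defined in Appendix~\ref{app:model}. Each molecule has six bonding variables, or {\it arms}, with $q$ states. Four of its six lattice bonds are allowed to form HBs and two are forbidden. We take $q=6$ except in Sec.~\ref{sec:first}; the tools of Sec.~\ref{sec:chess} hold for any $q$.

Throughout, $T>0$ and $P$ are the variables that enter the Boltzmann factor. In the liquid, the enthalpy is
\begin{equation}
H=U(V)+PV-\Je N_{\rm HB}-J_\sigma N_\sigma ,
\end{equation}
where
\begin{equation}
\Je\equiv v_{\rm HB}(P^*-P),\qquad P^*\equiv J/v_{\rm HB}.
\end{equation}
The first two terms contain only the homogeneous volume $V$. The partition function is therefore an integral over $V$ times
\begin{equation}\label{Z}
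Z=\sum_{\eta,\sigma}e^{KN_{\rm HB}+K_\sigma N_\sigma},\quad
K\equiv\frac{\Je}{k_BT},\quad K_\sigma\equiv\frac{J_\sigma}{k_BT},
\end{equation}
where the sum runs over the networks $\eta$ of allowed bonds and the arm states $\sigma$. We write $n_{\rm HB}\equiv\langle N_{\rm HB}\rangle/2N$. The HBs contribute $2v_{\rm HB}n_{\rm HB}$ to the volume per molecule.

\subsection{Symmetry and order parameter}

Equation~(\ref{Z}) is invariant under global permutations of the $q$ states. For two arms $\mu,\nu$, we define
\begin{equation}
G_{\mu\nu}\equiv\frac{q\langle\delta_{\sigma_\mu,\sigma_\nu}\rangle-1}{q-1},
\qquad m^2\equiv\frac{1}{(6N)^2}\sum_{\mu,\nu}G_{\mu\nu}.
\end{equation}
A state point has long-range order if $\limsup_{L\to\infty}m^2>0$. For $q=6$, symmetry gives $G_{\mu\nu}=3\langle f_\mu f_\nu\rangle$, where $f_\mu\equiv\delta_{\sigma_\mu,1}-\delta_{\sigma_\mu,2}$.

Two operations on a single molecule preserve $N_\sigma$. A {\it shift} adds the same integer, modulo $q$, to all its arms. A {\it swap} exchanges the states 1 and 2 on all its arms. The {\it shape} of a molecule is its configuration up to shifts. If the shape and all other molecules are fixed, each allowed HB of the molecule is formed by exactly one shift.

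Swaps define embedded Ising variables, as in cluster algorithms~\cite{Wolff,WSK}. For a zero-field Ising model with weight $\exp(\sum I_{ij}s_is_j)$, Ginibre's inequality~\cite{Ginibre} and Fisher's bound~\cite{Fisher} give
\begin{equation}\label{saw}
|\langle s_xs_y\rangle|\leq\sum_{w:x\to y}\ \prod_{ij\in w}\tanh|I_{ij}|,
\end{equation}
where the sum is over self-avoiding walks.

\subsection{\label{sec:chess}Chessboard estimate and interface bound}

For $K>0$, we write $e^{K\delta}=1+u\delta$, with $u\equiv e^K-1$, on each allowed bond~\cite{ES}. The bond is {\it closed} in the first term and {\it open} in the second. We attach its label (forbidden, closed, or open) to both facing arms.

The weight of a bond is then a sum, with nonnegative coefficients, of products of one and the same indicator function of its two arms. The indicators are ``forbidden,'' ``closed,'' and ``open with state $c$.'' The remaining weights, including the four-bond constraint, involve one molecule and are symmetric in its arms. Hence the measure is reflection positive for the planes that bisect bonds.

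The chessboard estimate~\cite{FILS,Biskup} then states that, for events $A_i$ concerning distinct single molecules,
\begin{equation}\label{chess}
\Prob\Big(\bigcap_iA_i\Big)\leq\prod_i z(A_i).
\end{equation}
Here $z(A)^N$ is the probability that $A$, copied by successive reflections, occurs on all $N$ molecules. We call $z(A)$ the {\it weight} of $A$.

A molecule is {\it uniform} if its six arms are equal. It is {\it ordered} if it is uniform and has four open bonds, and {\it free} if it has no open bond. We classify molecules as regular or defective, and give them signs $\tau_i=\pm$, in one of two ways.
\begin{itemize}
\item[(I)] The regular molecules are the ordered ones. Each molecule has a fixed reference arm, and $\tau_i=+$ if that arm has the same state as a given arm $\mu$.
\item[(II)] The regular molecules are the ordered and the free ones, and $\tau_i=+$ if molecule $i$ is ordered.
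\end{itemize}
In both cases, {\it a bond between regular molecules of opposite signs is forbidden.}

Let $\zeta$ be the total cooperative Boltzmann factor of the nonuniform states of a molecule with one arm fixed, relative to the uniform state. Let $W\equiv\max\{u^2,q(1+\zeta)\}$. In Appendix~\ref{app:weights} we show that being defective is a union of events whose total weight is at most
\begin{equation}\label{D}
\frac{27}{4W}\Big[(1+\zeta)\sum_k\binom4k u^{k/2}q^{2^{-k}}+\zeta u^2q^{1/L}\Big],
\end{equation}
where $k=0,1,2,3$ in case (I) and $k=1,2,3$ in case (II).

Let $D$ bound the expression~(\ref{D}) for all large $L$. For an integer $R\geq2$, set
\begin{equation}\label{theta}
\theta\equiv77D+4\,(0.78)^{R-1}.
\end{equation}
In Appendix~\ref{app:interface} we prove that, if $8R\theta<1$,
\begin{equation}\label{interface}
\limsup_{L\to\infty}\max_{x,y}\Prob(\tau_x\neq\tau_y)\leq\frac{4R\theta}{1-8R\theta}.
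\end{equation}

\section{\label{sec:results}Results}

\subsection{High-density liquid.}

\begin{result}\label{r:hdl}
If $K\leq0.8$ or $K_\sigma\leq0.32$, then $G_{\mu\nu}$ decays exponentially with distance, uniformly in $L$, and $m^2\to0$. This includes every temperature when $P\geq P^*$.
\end{result}

We prove this for each fixed $\eta$, with constants independent of $\eta$. Let $\mu$ and $\nu$ belong to molecules $x\neq y$. At most $4\cdot3^{n-1}$ self-avoiding walks of $n$ allowed bonds start at $x$, and only those with $n$ at least the distance from $x$ to $y$ can reach $y$.

{\it Case $0\leq K\leq0.8$.} Given a configuration, let $s_i=-1$ denote a swap of molecule $i$. The swapped configurations have Ising weights with $|I_{ij}|=K/2$ on allowed bonds whose two arms are in $\{1,2\}$, and $I_{ij}=0$ elsewhere. We average $f_\mu f_\nu$ over swaps and apply Eq.~(\ref{saw}). A walk contributes at most $\tanh^n(K/2)$ times the probability that the $n$ arms through which it enters molecules are all in $\{1,2\}$.

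Condition on the shape of one of these molecules and on all other molecules. Its six shifts have Boltzmann factors $e^{Kn_t}$, with $n_t\geq0$ and $\sum_tn_t=4$. Two shifts put the entering arm in $\{1,2\}$, and their total probability is at most
\[
\kappa\equiv(e^{4K}+1)/(e^{4K}+5).
\]
The probability for the whole walk is thus at most $\kappa^n$. Since $3\kappa\tanh(K/2)<0.99$ for $K\leq0.8$, the sum over walks decays exponentially.

{\it Case $K<0$.} Let $p\equiv1-e^K$. Independently and with probability $p$, link each allowed bond whose arms are $(1,2)$ or $(2,1)$~\cite{WSK}. Swapping a whole linked cluster preserves the joint probability of states and links. Therefore $|\langle f_\mu f_\nu\rangle|$ is at most the probability that a linked walk joins $x$ to $y$.

Fix a walk of $n$ bonds, the shapes of its molecules, and all other molecules. At most two assignments of shifts permit all its bonds to be linked, because the first shift determines the others. Each has an HB Boltzmann factor of at most 1.

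To bound the normalization, assign each allowed bond touching the walk to the last of its endpoints that the walk visits. The final molecule receives four bonds, and every other molecule at most three. We sum over shifts from last to first, using $\prod(1-p\delta)\geq1-p\sum\delta$. The normalization is at least $(6-4p)(6-3p)^n\geq2(6-3p)^n$. Hence the walk is linked with probability at most $[p/(6-3p)]^n$. The decay follows from $3p/(6-3p)<1$.

{\it Case $K\geq0$ and $K_\sigma\leq0.32$.} Condition on which arms are in $\{1,2\}$ and on the states of the others. The nonzero $f_\mu$ form an Ising model with couplings $K_\sigma/2$ inside molecules and $K/2$ across allowed bonds. With $t\equiv\tanh(K_\sigma/2)\leq0.16$, the walks inside a molecule between two given arms contribute at most
\[
t+4t^2+12t^3+24t^4+24t^5<0.33 .
\]
A walk that enters a molecule can leave through three other arms. The walks crossing $n$ lattice bonds therefore contribute at most a constant times $0.99^n$ to Eq.~(\ref{saw}). This completes the proof.

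\subsection{Low-density liquid.}

\begin{result}\label{r:ldl}
If $K\geq33$ and $K_\sigma\geq4$, then, for all large $L$, $G_{\mu\nu}\geq0.88$ for any two arms on different molecules. In particular, $\liminf m^2\geq0.88$.
\end{result}

With one arm fixed, 30 states of a molecule have a single deviating arm and lose five cooperative pairs. All other nonuniform states lose at least eight. Thus
\[
\zeta\leq30e^{-20}+6^5e^{-32}<6.2\times10^{-8}.
\]
We use case (I), with $W\geq u^2$ and $u^{-1/2}<6.9\times10^{-8}$. After division by $u^2$, the $k=3$ term of Eq.~(\ref{D}) is $4\cdot6^{1/8}u^{-1/2}<3.5\times10^{-7}$, and the terms with $k\leq2$ add less than $10^{-12}$. We can therefore take $D=3\times10^{-6}$.

For $R=40$, Eq.~(\ref{theta}) gives $\theta<5\times10^{-4}$. The right side of Eq.~(\ref{interface}) is then below $0.08/0.84<0.1$. Choosing $\mu$ and $\nu$ as the reference arms of their molecules, we get $\langle\delta_{\sigma_\mu,\sigma_\nu}\rangle\geq0.9$, that is, $G_{\mu\nu}\geq0.88$.

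By Eq.~(\ref{nhb}) below, $n_{\rm HB}\geq1-5e^{-33}$ in this region. The ordered phase is thus the fully bonded LDL.

\subsection{Phase boundary and its end point.}

Let $T_t(P)$ be the supremum of the temperatures with long-range order at pressure $P$. Results~\ref{r:hdl} and~\ref{r:ldl} immediately give the following.

\begin{result}\label{r:line}
There is no long-range order for $P\geq P^*$. For every $P<P^*$,
\begin{equation}\label{band}
\min\Big\{\frac{\Je}{33},\frac{J_\sigma}{4}\Big\}\leq k_BT_t(P)\leq
\min\Big\{\frac{\Je}{0.8},\frac{J_\sigma}{0.32}\Big\}.
\end{equation}
Every continuous path in the liquid from the region of Result~\ref{r:ldl} to that of Result~\ref{r:hdl} meets the boundary of the ordered phase. On the high-pressure side, this boundary ends exactly at $(T,P)=(0,P^*)$.
\end{result}

Both bounds are linear in $P^*-P$ near $P^*$. At low pressure they do not depend on $P$, so the boundary continues for as long as the homogeneous volume remains liquid-like. In particular, the line separating LDL from HDL cannot stop at a critical point and continue as a Widom line. This holds for all positive values of $J$, $J_\sigma$, and $v_{\rm HB}$.

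\subsection{Density and response functions at the end point.}

Let $g_{\rm HB}\equiv-k_BTN^{-1}\ln Z$. Let $\psi(K)$ be $N^{-1}\ln\sum e^{KN_{\rm HB}}$, with the sum restricted to uniform molecules.

\begin{result}\label{r:scaling}
For every $N$,
\begin{equation}\label{scaling}
g_{\rm HB}=-15J_\sigma-k_BT\Big[\psi\Big(\frac{v_{\rm HB}(P^*-P)}{k_BT}\Big)+{\cal E}\Big],
\end{equation}
where $0\leq{\cal E}\leq6^5e^{-(5J_\sigma-4|\Je|)/k_BT}$. Moreover,
\begin{equation}\label{nhb}
\begin{aligned}
n_{\rm HB}&\geq(1+5e^{-K})^{-1}&&(P\leq P^*),\\
n_{\rm HB}&\leq\min\{1/6,\,e^K/2\}&&(P\geq P^*).
\end{aligned}
\end{equation}
On the isobar $P=P^*$,
\begin{equation}\label{KT}
-\frac{\partial^2g_{\rm HB}}{\partial P^2}=\frac{5v_{\rm HB}^2}{18k_BT},
\end{equation}
and the HB contribution to the specific heat $C_P$ vanishes as $T\to0$.
\end{result}

Keeping only uniform molecules in $Z$ gives ${\cal E}\geq0$. Conversely, replace each nonuniform molecule by the uniform one that has the state of its first arm. Each replacement changes $N_{\rm HB}$ by at most four, so
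\[
Z\leq e^{N(15K_\sigma+\psi)}\big(1+e^{4|K|}\zeta\big)^N.
\]
Together with $\zeta\leq6^5e^{-5K_\sigma}$, this proves Eq.~(\ref{scaling}).

For $K\geq0$, fix $\eta$ and remove the coupling on one allowed bond. What remains is a Potts ferromagnet, in which the two arms agree with probability $\pi\geq1/6$~\cite{ES}. Restoring the coupling changes this to $e^K\pi/(e^K\pi+1-\pi)$, which gives the first line of Eq.~(\ref{nhb}).

For $K\leq0$, the shift that forms a given HB has a Boltzmann factor of at most $e^K$. At least two shifts of the same molecule form no HB and have factor 1. Hence $n_{\rm HB}\leq e^K/2$. Also, $n_{\rm HB}$ is nondecreasing in $K$ and equals $1/6$ at $K=0$.

At $K=0$, condition on $\eta$ and on all shapes. The shifts are independent and uniformly distributed. The $2N$ allowed HBs are then pairwise independent, each with probability $1/6$. Thus ${\rm Var}\,N_{\rm HB}=5N/18$, which is Eq.~(\ref{KT}). The HB enthalpy at $K=0$ is that of independent molecules. It contributes at most $(15K_\sigma)^2\zeta k_B$ to $C_P$ per molecule, which tends to zero. This completes the proof.

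Result~\ref{r:scaling} fixes the exponents. Near the end point, ${\cal E}$ is exponentially small in $1/T$, and the singular free energy is homogeneous of degree one in $T$ and $P^*-P$. By Eq.~(\ref{nhb}), the HB volume at $T\to0$ jumps by the full $2v_{\rm HB}$ at $P^*$, so $\beta=0$. By Eq.~(\ref{KT}), the HB compressibility diverges as $1/T$, so $\gamma=1$. At a 3D Ising point one would instead have $\beta\simeq0.326$, $\gamma\simeq1.237$, and a continuous volume.

\subsection{\label{sec:first}Order of the transition for large $q$.}

A larger $q$ describes a narrower range of bonding angles. We take $L\to\infty$ along any sequence on which $N^{-1}\ln Z$ converges for all $K$. Such sequences exist because these functions are convex and locally bounded uniformly in $L$.

\begin{result}\label{r:first}
For every $0<\varepsilon<1/2$ there is a $q_0$ with the following property. If $q\geq q_0$ and $K_\sigma\geq\frac25\ln q$, then $n_{\rm HB}$ jumps from below $\varepsilon$ to above $1-\varepsilon$ at a coupling $K^*$ with $|K^*/\ln q-\frac12|\leq\varepsilon$.
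\end{result}

Thus every isotherm with $k_BT\leq5J_\sigma/(2\ln q)$ has a first-order transition at $P=P^*-K^*k_BT/v_{\rm HB}$. The HB volume per molecule jumps by at least $2(1-2\varepsilon)v_{\rm HB}$, however close the isotherm is to the end point.

The proof follows the strategy of Koteck\'y and Shlosman~\cite{KS}, with Eq.~(\ref{interface}) in place of their contour bound. A molecule with $r$ different states loses at least $15-\binom{7-r}{2}\geq3(r-1)$ cooperative pairs. Six arms have 202 partitions into two or more groups, and $qe^{-3K_\sigma}\leq q^{-1/5}$. Hence $\zeta\leq202q^{-1/5}$.

We use case (II). Since $W\geq u^{k/2}q^{1-k/4}$, Eq.~(\ref{D}) allows $D=O(q^{-1/8})$ for all $K>0$. With $R=\lceil q^{1/16}\rceil$, the right side of Eq.~(\ref{interface}) tends to zero as $q\to\infty$, uniformly in $K$ and $K_\sigma$.

Let $X$ and $Y$ be the fractions of ordered and defective molecules, and $\omega$ the fraction of allowed bonds that are open. Then $X\leq\omega\leq X+Y$ and $\langle Y\rangle\leq D$. Furthermore, $2\langle X(1-X)\rangle$ is the average of $\Prob(\tau_x\neq\tau_y)$ over $x$ and $y$. Therefore $\limsup_L\langle\omega(1-\omega)\rangle\to0$ uniformly as $q\to\infty$.

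The limit of $N^{-1}\ln Z$ is convex in $\ln u$, the field conjugate to $2N\omega$. Wherever it is differentiable, $\omega$ converges in probability to $\bar\omega=(1-e^{-K})n_{\rm HB}$. The nondecreasing function $\bar\omega(K)$ thus takes only values close to 0 or close to 1.

For $K\leq(\frac12-\varepsilon)\ln q$, the event ``ordered'' has weight at most $q^{1/L}u^2/q=O(q^{-2\varepsilon})$, so $\bar\omega$ is close to 0. For $K\geq(\frac12+\varepsilon)\ln q$, the event ``free'' has weight at most $q(1+\zeta)/u^2=O(q^{-2\varepsilon})$, so $\bar\omega$ is close to 1. Hence $\bar\omega$ jumps in between. Since $e^{-K}\to0$ there as $q\to\infty$, $n_{\rm HB}$ has the stated jump.

\section{Discussion}

The pressure calibration given in Ref.~\onlinecite{CF} maps $P^*$ to 180.06~MPa. That work identified this value as the upper limit of the density anomaly and remarked on its closeness to the extrapolated critical pressure, $174\pm14$~MPa. Result~\ref{r:line} shows that it is exactly the end-point pressure. It also shows that the boundary extends from there toward {\it lower} pressures, where only a Widom line was expected. Between 180.06 and 200~MPa there is no LDL at any temperature, since $n_{\rm HB}\leq1/6$.

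Temperatures in kelvin are obtained from a fitted linear map, $T_0+A\,k_BT/2J$~\cite{CVF}, which places the end point at $T_0$. We quote $T_0\simeq185.5$~K and $A\simeq140.6$~K from memory of that reference and have not been able to check them; nothing in Sec.~\ref{sec:results} depends on them. With these values, Eq.~(\ref{band}) confines $T_t$ at 174~MPa to 185.5--186.9~K, compared with the reported $186\pm4$~K. The data of Ref.~\onlinecite{CF} provide a consistency check. The straight line through its points (117~MPa, 194.65~K) and (174~MPa, $186.7\pm1.1$~K) reaches $P^*$ at $185.9\pm1.2$~K.

Our results suggest a different reading of those simulations. The apparent critical pressures were $-141$, 59, and 117~MPa for $N=512$, 1,728, and 4,096, and the largest system showed no repeated flips below 110~MPa~\cite{CF}. One would expect this along a first-order line whose interfacial free energy, in units of $k_BT$, decreases with pressure. The point at which the barrier matches the Ising value would then move to higher pressure as $N$ grows. This reading agrees with Result~\ref{r:first}, but it is not a proof for $q=6$.

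Two questions remain open at $q=6$. We have not determined the order of the transition. Nor have we excluded additional singularities between states of the same symmetry. A critical point of that kind, if one existed, could not terminate the boundary between the LDL and the HDL.

Stokely {\it et al.}~\cite{Stokely} found that increasing the cooperativity leads from the singularity-free scenario to the LLCP scenario, and then to the critical-point-free one. In the bulk model studied here, the boundary has the topology of the last scenario~\cite{Angell} for every $J_\sigma>0$. The cause is the exact permutation symmetry of the bonding states, which is a property of the model. Our results therefore do not bear on the evidence for an LLCP in real water~\cite{You,Sciortino}.

\section{Summary and conclusions}

We have proved that the bulk FS model has a symmetry-breaking transition between its two liquids in the thermodynamic limit. It occurs on every liquid isobar below $P^*=180.06$~MPa, at a temperature bounded by Eq.~(\ref{band}). The boundary ends exactly at $P^*$ and zero model temperature, with $\beta=0$ and $\gamma=1$. These results replace the extrapolated location of the end point and correct its assignment to the 3D Ising class.

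For large $q$, the transition is first order up to the end point. Extending this last statement to $q=6$ is the main remaining problem.

\section*{Data Availability Statement}

No simulations were performed and no data were generated.

\appendix

\section{\label{app:model}The FS model}

We use the definition of Ref.~\onlinecite{CF}. Each molecule occupies a cell of volume $V/N$, and the van der Waals energy $U(V)$ depends only on the cell size. In the liquid, $V/N$ is less than twice the van der Waals volume, and all molecules can form HBs. We restrict $V$ to this range.

Molecule $i$ has an arm $\sigma_{ij}\in\{1,\dots,q\}$ toward each of its six neighbors $j$. The variable $\eta_{ij}=\eta_{ji}$ equals 1 on allowed bonds and 0 on forbidden ones. All networks with four allowed bonds per molecule are summed over. Then
\[
N_{\rm HB}=\sum_{\langle ij\rangle}\eta_{ij}\delta_{\sigma_{ij},\sigma_{ji}},\qquad
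N_\sigma=\sum_i\sum_{(k,l)_i}\delta_{\sigma_{ik},\sigma_{il}},
\]
where $(k,l)_i$ runs over the 15 pairs of arms of $i$. The energy is $U-JN_{\rm HB}-J_\sigma N_\sigma$, and the total volume is $V+v_{\rm HB}N_{\rm HB}$.

The calibrated values are $q=6$, $J=11$~kJ/mol, and $J_\sigma=1.76$~kJ/mol. In internal units $P^*=5/6$, and a pressure $P$ corresponds to $(469.459P-211.156)$~MPa.

\section{\label{app:weights}Weights of local events}

{\it Normalization.} Let $\Omega$ be the number of networks. Theorem 1.4 of Ref.~\onlinecite{CS}, based on work of Gurvits, states that a $d$-regular graph has at least
\[
\prod_i\binom{d}{r_i}\Big(\frac{r_i}{d}\Big)^{r_i}\Big(1-\frac{r_i}{d}\Big)^{d-r_i}
\inf_{x>0}\frac{\prod_{\langle ij\rangle}(x_i+x_j)}{\prod_ix_i^{r_i}}
\]
orientations with in-degrees $r_i$. Orient forbidden bonds toward even sites and allowed bonds toward odd sites. Networks then correspond to orientations with $r_i=2$ on even sites and $r_i=4$ on odd sites. Each site factor is $80/243$. The inequality $x+y\geq(27/4)^{1/3}x^{1/3}y^{2/3}$ bounds the infimum from below by $(27/4)^N$. Hence $\Omega\geq(20/9)^N$.

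We divide all Boltzmann factors by $e^{15K_\sigma N}$. The configurations with all molecules ordered, or all free, show that the normalization is at least $\Omega W^N$.

{\it Regular molecules.} Each site has an allowed bond in at least one of the three positive directions. A walk along such bonds cannot revisit a site in fewer than $L$ steps, so a network has at most $N/L$ components. On a given network, the configurations with all molecules ordered thus contribute at most $q^{N/L}u^{2N}$. Those with all molecules free contribute $[q(1+\zeta)]^N$.

Now require, in addition, that specified arms be forbidden. If two are specified, reflection fixes the entire network. If one is specified, reflection cuts the lattice into bilayers. The other forbidden bonds then form a perfect matching of a 5-regular bipartite graph with $N$ vertices. By Bregman's theorem~\cite{Bregman}, there are at most $(5!)^{N/10}$ such matchings.

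Consequently, the event that a molecule is ordered and has one, or two, specified forbidden arms has weight at most $\frac9{20}120^{1/10}q^{1/L}$, or $\frac9{20}q^{1/L}$. For large $L$ these are below
\begin{equation}\label{ab}
a\equiv0.727\quad\text{and}\quad b\equiv0.451,
\end{equation}
respectively. The same bounds hold with ``free'' in place of ``ordered.''

{\it Defective molecules.} There are $15\binom4k$ labelings of the arms with $k$ open bonds. Reflecting one of them fixes all the labels. Each open cluster is then a product, over the three axes, of a point, an edge, or a cycle of length $L$. It has at least $2^k$ molecules, and at least $L$ if $k=4$.

Keep the equality constraints only on a spanning tree of each cluster, and sum over the arms starting from the leaves. Each molecule gives $1+\zeta$, and each root gives an extra factor $q$. For $k\leq3$, the weight is thus at most
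\[
\frac{9}{20W}(1+\zeta)u^{k/2}q^{2^{-k}}.
\]
For $k=4$, a defective molecule is nonuniform, and the weight is at most $9\zeta u^2q^{1/L}/(20W)$. Summing over labelings gives Eq.~(\ref{D}).

\section{\label{app:interface}The interface bound}

{\it Chains of cubes.} A unit square of the lattice, or {\it face}, is {\it mixed} if it carries both signs. It has type S if it has two adjacent sites of each sign, type C if one site differs from the other three, and type X if the signs alternate.

The {\it upper} faces of a unit cube are the three that contain its vertex of largest coordinates. If a cube of regular molecules carries both signs, one of its upper faces is mixed. Otherwise its lowest vertex would differ from the other seven and would have three forbidden bonds.

Starting from a mixed face $F$ of regular molecules, we build a chain as follows. Let $e$ be the positive unit normal to $F$, and inspect the four sites of $F+e$. If one is defective, stop. Otherwise replace $F$ by a mixed upper face of the cube $F\cup(F+e)$. We prefer types C and X to type S, and break ties by a fixed order of the axes. We repeat for at most $R-1$ cubes.

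The cubes advance only in positive directions, so each step inspects four new sites. All inspected sites lie in $x_F+\{0,\dots,R-1\}^3$, where $x_F$ is the lowest vertex of the initial face.

Given the signs on a chain, let $d$ be the number of bonds of its cubes that join a given site to an opposite sign. These bonds are forbidden, so $d\leq2$. The sign of a regular molecule determines whether it is ordered or free. By Eq.~(\ref{ab}), we can assign to the site the weight $1$, $a$, or $b$ for $d=0$, 1, or 2. The weight of the chain is the product over its sites.

{\it One step.} A step is specified by the set of sites of $F$ whose sign changes under translation by $e$. The weight of such a site is multiplied by $a$, $b/a$, or 0, according to whether its previous $d$ was 0, 1, or 2. Since $a\geq b/a$, counting only the bonds of $F$ in the previous $d$ gives an upper bound. Table~\ref{tab} lists all the steps that keep $d\leq2$.

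\begin{table}
\caption{\label{tab}{\bf Steps of a chain.} The factor includes the four new sites and the change in weight of the old ones. In a C face, $x$ is the minority site, $y$ and $y'$ are its neighbors, and $\bar x$ is opposite to it. In a starred step, the next face has type S only if the lowest vertex of $F$ is $y$, $y'$, or $x$, respectively, for the three starred sets.}
\begin{ruledtabular}
\begin{tabular}{clccc}
$F$&Sites changing sign&Number&Factor&Next\\
\hline
S&none&1&$a^4$&S\\
&one site&4&$b^3$&C\\
&two of equal sign&2&$b^2$&C\\
&a diagonal pair&2&$b^4$&C\\
&all four&1&$b^8/a^4$&X\\
\hline
C&none&1&$a^2b$&C\\
&$\{y\}$ or $\{y'\}$&2&$a^2b^2$&C$^*$\\
&$\{y,y',\bar x\}$&1&$a^2b^2$&C$^*$\\
&$\{y,\bar x\}$ or $\{y',\bar x\}$&2&$a^2b^3$&C\\
&$\{y,y'\}$&1&$b^5/a^2$&C\\
\hline
X&none&1&$b^4$&X\\
\end{tabular}
\end{ruledtabular}
\end{table}

In every unstarred step, the listed type occurs either on $F+e$ or on two opposite side faces, and hence on an upper face. In the three starred steps, the two side faces through $y$, $y'$, or $x$, respectively, have type C. One of them is an upper face unless that site is the lowest vertex of $F$. Therefore at most one starred step leads to type S.

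Multiply the weight of a chain by $7/4$ if its last face has type S. The table and Eq.~(\ref{ab}) give
\begin{align*}
{\rm S}:&\ \ \tfrac74a^4+2b^2+4b^3+2b^4+b^8/a^4<1.36<0.78\cdot\tfrac74,\\
{\rm C}:&\ \ a^2b+\tfrac{15}4a^2b^2+2a^2b^3+b^5/a^2<0.78,\\
{\rm X}:&\ \ b^4<0.78 .
\end{align*}
Each step thus multiplies the total modified weight by at most 0.78. The 14 mixed patterns of the initial face have total modified weight $7a^4+8a^2b+2b^4<4$. Hence the chains of $n$ regular cubes have total weight at most $4(0.78)^n$.

A mixed face either contains a defect, or starts a chain that stops at a defect, or starts a chain of $R-1$ regular cubes. The event that it is mixed is therefore covered by intersections of single-molecule events, with total weight at most
\[
4D+4D\sum_{n\geq0}4(0.78)^n+4(0.78)^{R-1}\leq\theta .
\]
We measure the distance between faces by the periodic maximum norm between their lowest vertices. Faces at distance at least $R$ involve disjoint sets of molecules. By Eq.~(\ref{chess}), $j$ faces at mutual distances at least $R$ are all mixed with probability at most $\theta^j$.

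{\it Paths of mixed faces.} In a lattice plane, suppose that a path of adjacent mixed faces leads from $F_0$ to distance at least $r$. Define $F_{j+1}$ as the face that follows the last one at distance less than $R$ from $F_j$. This gives at least $\lfloor r/R\rfloor$ further faces. All mutual distances are at least $R$, and consecutive ones equal $R$, so each face has at most $8R$ possible positions. The path therefore exists with probability at most
\begin{equation}\label{path}
\theta\,(8R\theta)^{\lfloor r/R\rfloor}.
\end{equation}

Let $x$ and $y$ lie in this plane, with $\tau_x\neq\tau_y$. The dual edges that separate opposite signs decompose into simple cycles of mixed faces. A fixed path from $x$ to $y$ crosses one of them an odd number of times. By Eq.~(\ref{path}), the probability that any cycle has diameter at least $L/4$ is at most $L^2\theta(8R\theta)^{\lfloor L/4R\rfloor}$, which tends to zero.

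If the cycle is smaller, it encloses $x$ or $y$, say $x$. For a fixed lattice direction $e$ in the plane, it then crosses the bond from $x+re$ to $x+(r+1)e$ for some $r\geq0$. It also crosses the opposite ray, and so reaches a distance greater than $r$ from the face on a fixed side of that bond. Summing Eq.~(\ref{path}) over $r$ and over the two sites gives
\[
\Prob(\tau_x\neq\tau_y)\leq\frac{2R\theta}{1-8R\theta}+o(1).
\]
Finally, any two sites each share a lattice plane with a suitable third site. Adding the two bounds proves Eq.~(\ref{interface}).

\end{document}
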